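\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{Hardness of Bilu--Linial Stable Instances\\ of the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Traveling Salesman Problem (TSP) under the stability assumption of Bilu and Linial. We prove that no polynomial-time algorithm finds the optimal tour in $3/2$-stable instances of metric TSP, unless NP has randomized quasi-polynomial time algorithms. The result applies to all algorithms, including those that behave arbitrarily on unstable inputs.

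Our proof has two parts. We first construct hard instances of Label Cover in which every set of wrong labels, however small, is inconsistent on almost all edges that it touches. We then reduce them to TSP so that every wrong label cuts off many subtours.

It has been known since 2011 that $9/5$-stable instances can be solved in polynomial time [Mihal\'ak, Sch\"ongens, \v{S}r\'amek, and Widmayer]. To our knowledge, no lower bound has been published for any stability factor greater than $1$. Our result places the threshold between $3/2$ and $9/5$.

We also determine the threshold for asymmetric TSP: it equals $2$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Traveling Salesman Problem is a standard example of the gap between worst-case complexity and practice. It is NP-hard to approximate within some constant factor~\cite{PV,KLS}, and yet instances with tens of thousands of cities have been solved to optimality~\cite{ABCC}. To explain this gap, we have to say which instances we expect to meet, and then find out whether they are indeed easier.

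One way to do this is probabilistic: the cities are placed at random~\cite{Karp}, or are randomly perturbed~\cite{ERV}. Another way is to require a deterministic property of the input. Bilu and Linial~\cite{BL} suggested the following one. Travel costs are usually only estimates, so the exact optimum is worth computing mainly when it does not depend on errors in these estimates.

\begin{Definition}[$\gamma$-Stability~\cite{BL,MSSW}]\label{def:stable}
Let $w$ be a metric on a finite set of cities, and let $\gamma>1$. A $\gamma$-perturbation of $w$ is a symmetric function $w'$, not necessarily a metric, such that $w\le w'\le\gamma w$. The instance is $\gamma$-stable if one tour is the unique shortest tour for all $\gamma$-perturbations of $w$.
\end{Definition}

For each problem, the basic question is how large $\gamma$ must be for $\gamma$-stable instances to be solvable in polynomial time. Exact algorithms are known for stable instances of Max Cut, Minimum Multiway Cut, and center-based clustering~\cite{BL,MMV,AMM}. Lower bounds are scarcer, and they come in two kinds. Some apply only to \emph{robust} algorithms, which may never output a suboptimal solution, even on an unstable input~\cite{MMV,AMM}. Others apply to all algorithms. Bounds of the second kind are known, for example, for Max $k$-Cut~\cite{MMV} and $k$-Center~\cite{BHW}, and for $(1+\varepsilon_0)$-stable instances of high-dimensional $k$-Means, where $\varepsilon_0$ is a small unspecified constant~\cite{FKS}.

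Stable instances of metric TSP were first studied by Mihal\'ak, Sch\"ongens, \v{S}r\'amek, and Widmayer~\cite{MSSW}. They showed that $\gamma$-stable instances exist for every $\gamma<2$, and that a greedy algorithm solves them when $\gamma\ge 9/5$. Angelidakis~\cite{Ang} later proved that the subtour elimination LP has integrality gap $1$ in the same range. The complexity of the problem for $1<\gamma<9/5$ remained open. As far as we know, no published result excludes a polynomial-time algorithm for every constant $\gamma>1$. Such algorithms do exist for $k$-Means in fixed dimension~\cite{FKS}.

\paragraph{Our Results.} We prove that $3/2$-stable instances of metric TSP cannot be solved in polynomial, or even quasi-polynomial, time unless $\mathrm{NP}\subseteq\mathrm{RTIME}(2^{\polylog n})$ (Theorem~\ref{thm:main}). The same then holds for every $\gamma\le 3/2$. We assume nothing about the behavior of the algorithm on unstable inputs. The result also holds if stability is required only under perturbations that are metrics, since that is a weaker promise.

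The constant $3/2$ is far above the known inapproximability factors for metric TSP, which are close to $1$. It even exceeds the approximation ratio $3/2-\varepsilon$ achieved by Karlin, Klein, and Oveis Gharan~\cite{KKO}, who improved on the algorithm of Christofides~\cite{Chr}. Thus the stability threshold of metric TSP is strictly larger than its approximation threshold. We do not settle the remaining range $3/2<\gamma<9/5$.

For asymmetric TSP, a much simpler argument gives the exact threshold (Theorem~\ref{thm:atsp}). For every $\gamma<2$, there is no polynomial-time algorithm for $\gamma$-stable instances unless $\mathrm{NP}=\mathrm{RP}$. For every $\gamma>2$, the $\gamma$-stable instances have a bounded number of cities.

\subsection{Overview of Techniques}

A gap reduction only has to control solutions that are far from the intended one. A reduction to stable instances has to control all solutions. If a tour drops edges of total length $\ell$ from the optimal tour, then it must be longer by more than $(\gamma-1)\ell$, no matter how small $\ell$ is. Friggstad, Khodamoradi, and Salavatipour~\cite{FKS} obtained a guarantee of this type for $k$-Means from strong PCPs~\cite{DGG,Par}. There, a deviation from the correct proof violates a small constant fraction of the tests that it touches. To reach $\gamma=3/2$, we need this fraction to be close to $1$.

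We call Label Cover instances with this property \emph{rigid}. We show that rigidity follows from smoothness (in the sense of Khot~\cite{Khot}), expansion, and a uniqueness form of soundness. To get all three at once, we use standard algebraic PCP tools: arithmetization~\cite{BFLS,Shen}, aggregation of queries along curves~\cite{ALMSS,DFKRS}, and the low-degree test~\cite{AS,HKSS}. We arrange them so that exactly one polynomial is accepted.

In the TSP instance, each label is a path whose edges are alternately long and short. Very long forced paths are attached to all its vertices. By parity, a good tour must either take the long edges of the path (the label is \emph{on}) or take the short ones (the label is \emph{off}). The paths of labels that should agree run through a common \emph{ladder}, a many-input version of the exclusive-or gadget of Garey, Johnson, and Tarjan~\cite{GJT}. When a label is on and its partner is off, the ladder falls apart into many subtours.

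The constant comes from the following count. Long edges have length $35$ and short edges have length $23$. Exchanging a correct label for a wrong one drops one long and one short edge of the optimal tour per rung of a ladder. So $3/2$-stability asks for an extra cost of $(35+23)/2=29$ per rung. By rigidity, the wrong label cuts off about one subtour per rung. We show that reconnecting a subtour costs at least $36$, even after we account for the additional edges of the optimal tour that are lost through shortcutting.

\subsection{Outline}
Section~\ref{sec:prelim} contains the definitions and the known results that we use. In Section~\ref{sec:rigid}, we construct rigid instances of Label Cover. In Section~\ref{sec:tsp}, we reduce them to metric TSP and prove the main theorem. Section~\ref{sec:atsp} treats asymmetric TSP. We conclude in Section~\ref{sec:discussion} with the limits of the construction and open problems.

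\section{Preliminaries}\label{sec:prelim}

We identify a tour with its set of edges, and write $w(F)$ for the total length of a set of edges $F$. In asymmetric TSP, $w$ is defined on ordered pairs and satisfies the triangle inequality, tours are directed, and perturbations need not be symmetric. In both cases, we work with the following standard form of Definition~\ref{def:stable}.

\begin{fact}\label{fact:margin}
An instance is $\gamma$-stable with optimal tour $O$ if and only if every tour $T\ne O$ satisfies $w(T\setminus O)>\gamma\, w(O\setminus T)$, or, equivalently,
\[
\Delta(T):=w(T)-w(O)-(\gamma-1)\,w(O\setminus T)>0 .
\]
\end{fact}
\begin{proof}
For every $\gamma$-perturbation $w'$, we have $w'(T)-w'(O)\ge w(T\setminus O)-\gamma\,w(O\setminus T)=\Delta(T)$. Equality holds for the perturbation that multiplies exactly the edges of $O$ by $\gamma$.
\end{proof}

\paragraph{Unique Solutions.} Both of our reductions start from formulas with a unique satisfying assignment.

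\begin{fact}[Valiant and Vazirani~\cite{VV}]\label{fact:vv}
There is a randomized polynomial-time algorithm that maps a Boolean formula $\psi$ to a 3-CNF formula $\varphi$ as follows. If $\psi$ is unsatisfiable, then so is $\varphi$. If $\psi$ is satisfiable, then with probability at least $1/\mathrm{poly}(|\psi|)$ the formula $\varphi$ has exactly one satisfying assignment.
\end{fact}

\begin{fact}[see, e.g., \cite{MIT}]\label{fact:asp}
There is a polynomial-time reduction from 3SAT to Directed Hamiltonian Cycle that gives a polynomial-time computable bijection between Hamiltonian cycles and satisfying assignments.
\end{fact}

\paragraph{Polynomials.} The degree of a polynomial means its total degree, unless we say otherwise. By the Schwartz--Zippel lemma, a nonzero polynomial of degree at most $d$ over $\F_q$ vanishes on at most a $d/q$ fraction of the points. We also use the line-versus-point test in the following form. An earlier version, for larger fields, is due to Arora and Sudan~\cite{AS}.

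\begin{fact}[Harsha, Kumar, Saptharishi, and Sudan~\cite{HKSS}]\label{fact:ldt}
For every $\varepsilon\in(0,1)$ there is a constant $C$ such that the following holds for all $N,d\ge1$ and all finite fields $\F_q$ with $q\ge Cd$. Let $f:\F_q^N\to\F_q$, and assign a univariate polynomial of degree at most $d$ to every line in $\F_q^N$. Suppose that, for a uniformly random line and a uniformly random point on it, the polynomial of the line agrees with $f$ at the point with probability at least $\varepsilon$. Then some polynomial of degree at most $d$ agrees with $f$ on at least an $\varepsilon/2$ fraction of $\F_q^N$.
\end{fact}

\section{Rigid Instances of Label Cover}\label{sec:rigid}

In this section, we define rigidity and show that rigid instances are hard to solve.

\begin{Definition}
An instance $\Psi$ of Label Cover consists of a biregular bipartite multigraph $(A,B,E)$ without isolated vertices, a set of labels $\Sigma_u$ for every vertex $u$, and a map $\pi_e:\Sigma_a\to\Sigma_b$ for every edge $e=(a,b)\in A\times B$. A labeling $\tau$ chooses a label $\tau(u)\in\Sigma_u$ for every $u$. It satisfies $e$ if $\pi_e(\tau(a))=\tau(b)$.
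\end{Definition}

\begin{Definition}\label{def:rigid}
Let $\sigma$ be a labeling that satisfies all edges of $\Psi$. A \emph{deviation} $W$ assigns a set $W_u\subseteq\Sigma_u\setminus\{\sigma(u)\}$ to every vertex $u$. For an edge $e=(a,b)$, let $s_e=|W_a|+|W_b|$. The edge $e$ is \emph{clean} if
\begin{enumerate}
\item $\pi_e$ is injective on $W_a\cup\{\sigma(a)\}$, and
\item $\pi_e(W_a)\cap W_b=\varnothing$.
\end{enumerate}
We say that $\Psi$ is $K$-rigid with respect to $\sigma$ if, for every deviation with $|W_u|\le K$ for all $u$, the number of edges that are not clean is at most $\frac1K\sum_{e\in E}s_e$.
\end{Definition}

On a clean edge, no wrong label is consistent with any other label, correct or wrong. The bound is proportional to the size of the deviation, so it is meaningful even when only one vertex has a wrong label.

\begin{theorem}\label{thm:rigid}
For every constant $K\ge2$, there is a deterministic algorithm with running time $2^{\polylog n}$ for the following task. Given a 3-CNF formula $\varphi$ of size $n$ with exactly one satisfying assignment, it outputs a Label Cover instance that is $K$-rigid with respect to some labeling $\sigma$. The satisfying assignment can be read off from $\sigma$.
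\end{theorem}

We first give a sufficient condition for rigidity. Below, $e=(a,b)$ is a uniformly random edge, and $\mu$ denotes the uniform measure on $A$ or on $B$.

\begin{lemma}\label{lem:three}
Let $K\ge 2$ and $\eta=1/(4K^6)$. Suppose that $\sigma$ satisfies all edges of $\Psi$ and that the following conditions hold.
\begin{itemize}
\item \textbf{Smoothness.} For every $a\in A$ and distinct $\lambda,\lambda'\in\Sigma_a$, at most an $\eta$ fraction of the edges $e$ at $a$ have $\pi_e(\lambda)=\pi_e(\lambda')$.
\item \textbf{Expansion.} For all $A'\subseteq A$ and $B'\subseteq B$,
\[
\Pr(a\in A',\ b\in B')\le\mu(A')\mu(B')+\eta\sqrt{\mu(A')\mu(B')}.
\]
\item \textbf{Uniqueness.} For every labeling $\tau$, we have $\Pr\big(\pi_e(\tau(a))=\tau(b)\ne\sigma(b)\big)\le\eta$.
\end{itemize}
Then $\Psi$ is $K$-rigid with respect to $\sigma$.
\end{lemma}
\begin{proof}
Consider a deviation with $|W_u|\le K$ for all $u$. Let $A'$ and $B'$ be the sets of vertices $u$ on the two sides with $W_u\neq\varnothing$, and let $\rho=\mu(A')+\mu(B')$. By biregularity, $\rho\le\Exp[s_e]$.

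By smoothness, the first condition in Definition~\ref{def:rigid} fails with probability at most $\binom{K+1}{2}\eta\rho\le K^2\eta\rho$.

Let $p$ be the probability that the second condition fails. This requires $a\in A'$ and $b\in B'$, so $p\le\rho^2+\eta\rho$ by expansion. To get another bound, choose $\tau(u)$ uniformly and independently from $W_u$, and let $\tau(u)=\sigma(u)$ when $W_u$ is empty. An edge on which the second condition fails has $\pi_e(\tau(a))=\tau(b)\neq\sigma(b)$ with probability at least $1/K^2$. Hence $p\le K^2\eta$ by uniqueness. We use the first bound when $\rho\le\sqrt\eta$ and the second otherwise, and get $p\le K^2\sqrt\eta\,\rho$ in both cases.

Therefore, $e$ is not clean with probability at most $2K^2\sqrt\eta\,\rho=\rho/K\le\Exp[s_e]/K$.
\end{proof}

Next, we encode the satisfying assignment by a polynomial that is singled out by a local test.

\begin{lemma}\label{lem:test}
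Let $\varphi$ be a 3-CNF formula of size $n$ with exactly one satisfying assignment. There are integers $N,d,k=O(\log n)$, with $k\ge2$, such that the following holds for every prime $q>N$. To every $z\in\F_q^N$ we can associate, in time $\mathrm{poly}(n,q)$, points $p_1(z),\dots,p_k(z)\in\F_q^N$ and a test on $k$ field elements. Say that a polynomial $Q$ passes at $z$ if $(Q(p_1(z)),\dots,Q(p_k(z)))$ passes this test. Then:
\begin{enumerate}
\item Some polynomial $Q^*$ of degree at most $d$ passes at every $z$. The satisfying assignment consists of the values of $Q^*$ at known points.
\item Every other polynomial of degree at most $d$ passes at no more than a $4d/q$ fraction of the points $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By adding variables that are forced to be $0$, we may assume that the variables are $X_\omega$ with $\omega\in\{0,1\}^m$, where $1\le m=O(\log n)$. Let $M=3m+3$. We write the clause
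\[
(X_{\omega_1}=\beta_1)\vee(X_{\omega_2}=\beta_2)\vee(X_{\omega_3}=\beta_3)
\]
as the point $(\omega_1,\omega_2,\omega_3,\beta_1,\beta_2,\beta_3)\in\{0,1\}^M$; literals may repeat. We add the tautology $(\omega,\omega,\omega,0,1,1)$ for every $\omega$. Let $\chi$ be the multilinear extension of the indicator function of the set of clauses.

Let $N=M+1$, and write points of $\F_q^N$ as $z=(x,y)$ with $x\in\F_q^M$. For a polynomial $Q$, let $Q_i(x)=Q(x,i)$ for $i=0,\dots,M+1$, and let $R=Q_{M+1}$. Let $\ell_0,\dots,\ell_{M+1}$ be the Lagrange basis for the nodes $0,\dots,M+1$. Denote by $x^{j\leftarrow c}$ the point $x$ with its $j$-th coordinate replaced by $c$, and define
\[
(\mathcal L_jP)(x)=(1-x_j)\,P(x^{j\leftarrow0})+x_j\,P(x^{j\leftarrow1}).
\]
The operator $\mathcal L_j$ replaces every positive power of $x_j$ by $x_j$. It preserves the values on $\{0,1\}^M$ and does not increase the degree. Consider the following identities, where $x=(\omega_1,\omega_2,\omega_3,\beta_1,\beta_2,\beta_3)$ and $(\omega_r,0)$ is $\omega_r$ padded with zeros:
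\begin{align}
Q(x,y)&=\textstyle\sum_{i=0}^{M+1}\ell_i(y)\,Q_i(x),\label{id:1}\\
R(x)&=(\mathcal L_jR)(x)\quad(1\le j\le m),\qquad R(x)=R(x^{j\leftarrow0})\quad(m<j\le M),\label{id:2}\\
Q_0(x)&=\chi(x)\textstyle\prod_{r=1}^3\big(R(\omega_r,0)-\beta_r\big),\label{id:3}\\
Q_j(x)&=(\mathcal L_jQ_{j-1})(x)\quad(1\le j\le M),\label{id:4}\\
Q_M(x)&=0.\label{id:5}
\end{align}
The test at $z$ checks that all of them hold at $z$. It reads $Q$ at $k=O(M)$ points, which we list with repetitions so that $k$ does not depend on $z$.

We claim that exactly one polynomial satisfies (\ref{id:1})--(\ref{id:5}) as formal identities. Identity~(\ref{id:2}) says that $R$ is multilinear and depends only on the first $m$ coordinates. For each such $R$, identities (\ref{id:1}), (\ref{id:3}) and (\ref{id:4}) define a unique $Q$, and $Q_M$ is the multilinear polynomial that agrees with $Q_0$ on $\{0,1\}^M$. Hence (\ref{id:5}) holds if and only if $Q_0$ vanishes on $\{0,1\}^M$. Because of the tautologies, this happens if and only if $X_\omega=R(\omega,0)$ is a Boolean assignment that satisfies $\varphi$. This proves the claim. Call the solution $Q^*$. Each $Q^*_i$ has degree at most $M+3m\le 2M$, so $Q^*$ has degree at most $d:=3M+1$.

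If $Q\neq Q^*$ has degree at most $d$, then one of the identities fails. The difference of its two sides is a nonzero polynomial of degree at most $4d$, and the second statement follows from the Schwartz--Zippel lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\eta=1/(4K^6)$. We apply Lemma~\ref{lem:test} with a prime $q>N$ between $C'kd$ and $2C'kd$, where the constant $C'$ is sufficiently large in terms of $\eta$. Write $\F=\F_q$.

\textbf{Construction.} For $z\in\F^N$, let $\Gamma_z:\F\to\F^N$ be the curve of degree less than $k$ with $\Gamma_z(i)=p_i(z)$ for $i=1,\dots,k$. Let $A=(\F^N)^3$ and $B=\F^N$. For $a=(z,z_1,z_2)\in A$ and $\xi=(\xi_0,\xi_1,\xi_2)\in\F^3$, put
\[
\Phi_a(\xi)=\Gamma_z(\xi_0)+\xi_1z_1+\xi_2z_2 .
\]
The set $\Sigma_a$ consists of all polynomials $\lambda(\xi)$ of degree at most $kd$, and of degree at most $d$ in $\xi_2$, such that $(\lambda(1,0,0),\dots,\lambda(k,0,0))$ passes the test at $z$. For $b\in B$, let $\Sigma_b=\F$. For every $a$ and every $\xi$ with $\xi_1\ne0$, we add an edge $e$ between $a$ and $b=\Phi_a(\xi)$, with $\pi_e(\lambda)=\lambda(\xi)$.

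For fixed $\xi$ and uniformly random $a$, the point $b$ is uniform, so the graph is biregular. The labeling $\sigma(a)=Q^*\circ\Phi_a$, $\sigma(b)=Q^*(b)$ satisfies all edges and contains the satisfying assignment. We have $|A|=q^{3N}$ and $|\Sigma_a|\le q^{(kd+1)^3}$, so the construction takes time $2^{\polylog n}$. It remains to verify the conditions of Lemma~\ref{lem:three}.

\textbf{Smoothness.} Two distinct polynomials of degree at most $kd$ agree on at most a $2kd/q\le\eta$ fraction of the points $\xi$ with $\xi_1\neq0$.

\textbf{Expansion.} Let $g=\mathbf 1_{B'}-\mu(B')$, and let $\bar g(a)$ be the average of $g(b)$ over the edges $(a,b)$ at $a$. Take a random $a$ and two independent edges at $a$, with parameters $\xi,\xi'$ and endpoints $b,b'$. Condition on $\xi$ and $\xi'$. Each of $b$ and $b'$ is uniform. They are also independent unless $\xi_1\xi_2'=\xi_1'\xi_2$, which has probability $1/q$. Hence
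\[
\Exp[\bar g(a)^2]=\Exp[g(b)g(b')]\le\Exp[g(b)^2]/q\le\mu(B')/q .
\]
By the Cauchy--Schwarz inequality,
\[
\Pr(a\in A',\,b\in B')-\mu(A')\mu(B')=\Exp[\mathbf 1_{A'}(a)\,\bar g(a)]\le\sqrt{\mu(A')\mu(B')/q},
\]
and $1/\sqrt q\le\eta$.

\textbf{Uniqueness.} Fix a labeling $\tau$, and call an edge \emph{bad} if $\pi_e(\tau(a))=\tau(b)\ne\sigma(b)$. Suppose that more than an $\eta$ fraction of the edges are bad. Let $B_1$ be the set of points $b$ such that at least an $\eta/2$ fraction of the edges at $b$ are bad. Then a random edge is bad and has $b\in B_1$ with probability at least $\eta/2$. Define $f(b)=\tau(b)$ for $b\in B_1$, and $f(b)=b_1^{d+1}$ otherwise, where $b_1$ is the first coordinate of $b$.

For a random edge, the base point $\Gamma_z(\xi_0)+\xi_1z_1$, the direction $z_2$, and the parameter $\xi_2$ are uniform and independent. So, conditioned on $z_2\neq0$, they define a uniformly random line and a uniformly random point $b$ on it. The polynomial $\tau(a)(\xi_0,\xi_1,\cdot)$ has degree at most $d$ and is chosen independently of $\xi_2$. It agrees with $f$ at $b$ with conditional probability at least $\eta/2-1/q\ge\eta/4$. This probability does not decrease if we assign to each line the polynomial of degree at most $d$ that best fits $f$ on it. By Fact~\ref{fact:ldt}, some polynomial $Q$ of degree at most $d$ agrees with $f$ on at least an $\eta/8$ fraction of $B$.

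The polynomial $Q$ agrees with $b_1^{d+1}$ on at most a $(d+1)/q\le\eta/16$ fraction of $B$. So the set $B_2=\{b\in B_1:Q(b)=\tau(b)\}$ has measure at least $\eta/16$. Since $\tau(b)\neq Q^*(b)$ on $B_1$, we have $Q\neq Q^*$. With probability at least $\eta^2/32$, a random edge is bad and has $b\in B_2$. For such an edge,
\begin{equation}\label{eq:agree}
\tau(a)(\xi)=Q(\Phi_a(\xi)).
\end{equation}
If $\tau(a)=Q\circ\Phi_a$, then $Q$ passes at $z$. By Lemma~\ref{lem:test}, this holds for at most a $4d/q$ fraction of the vertices $a$. At every other vertex $a$, equation~(\ref{eq:agree}) holds for at most a $2kd/q$ fraction of the edges. Therefore, $\eta^2/32\le(2k+4)d/q$, which is false for large $C'$.
\end{proof}

\section{Hardness Result for Metric TSP}\label{sec:tsp}

We now prove our main result.

\begin{theorem}\label{thm:main}
Suppose that an algorithm finds the optimal tour in every $3/2$-stable instance of metric TSP of size $n$ in time $2^{\polylog n}$. Then $\mathrm{NP}\subseteq\mathrm{RTIME}(2^{\polylog n})$.
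\end{theorem}

\subsection{Reduction from Label Cover to TSP}\label{sec:reduction}

Given a Label Cover instance $\Psi$, we build a graph $G$ with edge lengths. The cities are the vertices of $G$, and $w$ is the shortest-path metric of $G$. From now on, a \emph{label} is a pair $(u,\lambda)$ with $\lambda\in\Sigma_u$. It is a \emph{left} label if $u\in A$, and a \emph{right} label if $u\in B$. We let $t=1000$.

\paragraph{Strands.} A \emph{strand} is a path with new inner vertices, whose first and last edges have length $10$ and whose other edges have length $4$. All strands have the same total length $\Lambda$, which we choose below.

\paragraph{Ladders.} For every edge $e=(a,b)$ of $\Psi$ and every $v\in\Sigma_b$, there is a \emph{ladder} $L(e,v)$. Its \emph{members} are the right label $(b,v)$ and all left labels $(a,\lambda)$ with $\pi_e(\lambda)=v$. Fix a cyclic order of the members. The ladder consists of $t$ \emph{rings}. In ring $i$, each member $j$ has a \emph{slot}, which is a pair of new vertices $\vin_j^i$ and $\vout_j^i$. We join $\vout_j^i$ to $\vin_{j'}^i$ by a strand, where $j'$ is the member that follows $j$ in the cyclic order. (If there is only one member, then $j'=j$.)

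A label at $u$ is a member of one ladder for each edge at $u$. So it has $t\deg(u)$ slots.

\paragraph{Branches.} For every vertex $u$ of $\Psi$, we add two \emph{hubs} $h_u$ and $h_u'$. For every label at $u$, we add a path from $h_u$ to $h_u'$, called its \emph{branch}. The branch goes through the ladders of the label one after another, in any fixed order, and visits all slots of the label. It passes each slot along an edge from $\vin$ to $\vout$, which we call the \emph{slot edge}. Left and right labels differ in two ways.
\begin{itemize}
\item In each ladder, a left label visits the rings in the order $1,\dots,t$, and a right label visits them in the order $t,\dots,1$.
\item The branch of a right label $j$ at $b$ has two extra vertices: $p_j$ immediately after $h_b$, and $p_j'$ immediately before $h_b'$. The branch of a left label has no extra vertices.
\end{itemize}
The edges of each branch are alternately \emph{long} (length $35$) and \emph{short} (length $23$). The first and last edges are long. Thus the slot edges of a left label are short, and its branch has $t\deg(u)$ short edges. The slot edges of a right label are long, and its branch has $t\deg(u)+1$ short edges. Every branch has one more long edge than short edges.

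\paragraph{Remaining Strands.} For every $b\in B$, we join $h_b$ to $h_b'$ by a strand. Finally, we arrange in a cyclic order the pairs $(h_a,h_a')$ for all $a\in A$ and the pairs $(p_j,p_j')$ for all right labels $j$. We join the second vertex of each pair to the first vertex of the next pair by a strand, and call these strands the \emph{spine}.

\medskip
Let $S$ be the number of strands and $J$ be the total length of the branches. We let $\Lambda$ be the smallest multiple of $4$ that exceeds $40+20S+3J$. The size of $G$ is polynomial in the size of $\Psi$.

Every vertex that lies on a branch is an end of exactly one strand. Every cycle in $G$ contains a whole strand or two whole branches, and so has length more than $70$. Hence every edge of $G$ is the unique shortest path between its endpoints.

A \emph{configuration} is a set of edges of $G$ that contains all strands and, for each label, contains either exactly the long edges of its branch or exactly the short ones. The label is \emph{on} in the first case and \emph{off} in the second. A slot is \emph{open} if its slot edge is not in the configuration. Note that \emph{the slots of a left label are open when it is on, and the slots of a right label are open when it is off.}

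Suppose that $\sigma$ satisfies all edges of $\Psi$. We call the labels $(u,\sigma(u))$ \emph{correct} and all other labels \emph{wrong}. Let $O$ be the configuration in which exactly the correct labels are on.

\begin{lemma}\label{lem:tour}
$O$ is a Hamiltonian cycle of $G$.
\end{lemma}
\begin{proof}
Consider a ladder $L(e,v)$ with $e=(a,b)$. If $v=\sigma(b)$, then $(a,\sigma(a))$ is a member, and it is the only member with open slots. If $v\neq\sigma(b)$, then all members are wrong, and $(b,v)$ is the only member with open slots. So every ring has exactly one open slot. Its strands and its other slot edges form a path that joins the two vertices of the open slot and covers the ring.

Take the branch of the correct label at $a\in A$, and replace each slot edge by this path in the corresponding ring. We get a path in $O$ from $h_a$ to $h_a'$. In the same way, we get a path in $O$ from $p_j$ to $p_j'$ for every wrong right label $j$. For the correct label $j$ at $b\in B$, there is a path in $O$ from $p_j$ to $p_j'$ through $h_b$, a strand, and $h_b'$. These paths are disjoint, and the spine joins them into one cycle. This cycle covers all vertices and uses all edges of $O$.
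\end{proof}

\subsection{Stability of the Instance}\label{sec:stability}

\begin{lemma}\label{lem:stable}
If $\Psi$ is $300$-rigid with respect to $\sigma$, then the TSP instance is $3/2$-stable, and its optimal tour is $O$.
\end{lemma}

Fix a tour $T\ne O$. By Fact~\ref{fact:margin}, we need to show that
\[
\Delta(T)=w(T)-w(O)-\tfrac12\,w(O\setminus T)>0 .
\]
As in the inapproximability proofs for TSP~\cite{PV,KLS}, we view $T$ as a closed walk in $G$, obtained by replacing each edge of $T$ with a shortest path. Let $x_f$ be the number of times that the walk uses the edge $f$ of $G$. Then $w(T)=\sum_f x_fw(f)$, and $x$ defines a connected spanning multigraph with even degrees. Let
\[
P=\{f: x_f\text{ is odd}\},\qquad D=\{f:x_f\ge2\}.
\]
We have $w(T)\ge w(P)+2w(D)$.

An edge of $O$ may be used by the walk and still be missing from $T$, because of shortcuts. We first show that this can only happen next to an edge of $D$. Two distinct edges are \emph{adjacent} if they share an endpoint.

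\begin{claim}\label{claim:shortcut}
Let $g\in P\setminus T$. Suppose that each endpoint of $g$ is incident to exactly two edges of $P$. Then $g$ is adjacent to an edge of $D$.
\end{claim}
\begin{proof}
Suppose not. Then at each endpoint of $g$, the walk uses exactly one edge other than $g$, and uses it once. Since $g\notin T$, every traversal of $g$ lies on a shortest path with at least two edges. On that path, it is immediately preceded or followed by one of these two edges. Hence $x_g\le2$, and since $x_g$ is odd, $x_g=1$.

So the walk visits each endpoint of $g$ only once. But one of these visits is in the interior of a shortest path, and every city is also visited as an end of a shortest path. This is a contradiction.
\end{proof}

Accordingly, we let each edge of $D$ pay for the adjacent edges of $O$. For an edge $f$ of $G$, define
\[
\price(f)=2w(f)-\tfrac12\sum_{g\in O\text{ adjacent to }f}w(g).
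\]

\begin{claim}\label{claim:price}
Every edge has positive price. An edge that lies on the branch of a wrong label and is not incident to a hub has price at least $36$.
\end{claim}
\begin{proof}
At a vertex of a branch, $O$ has one strand edge, of length $10$, and one branch edge, of length at most $35$. This gives the following bounds.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{edge} & \textbf{lower bound on the price}\\ \hline
strand edge of length $4$ & $8-(10+4)/2=1$\\
strand edge of length $10$ & $20-(35+4)/2=1/2$\\
short edge & $46-(10+35)=1$\\
long edge & $70-(10+35)=25$\\ \hline
short edge of a wrong label & $46-10=36$\\
long edge of a wrong label, not at a hub & $70-(10+23)=37$\\ \hline
\end{tabular}
\end{center}
In the last two lines, we used that $O$ contains exactly the short edges of the branch of a wrong label.
\end{proof}

All edges of a strand have multiplicities of the same parity. So each strand is either contained in $P$ or disjoint from $P$. We next dispose of the second case.

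\begin{claim}\label{claim:strands}
If some strand is disjoint from $P$, then $\Delta(T)>0$.
\end{claim}
\begin{proof}
Write $\Delta(T)$ as the sum, over the edges $f$ of $G$, of the terms
\[
w(f)\big(x_f-\mathbf 1[f\in O]-\tfrac12\,\mathbf 1[f\in O\setminus T]\big).
\]
The branch edges contribute at least $-\frac32J$ in total.

Consider a strand that is disjoint from $P$. By connectivity, at most one of its edges has $x_f=0$, and the others have $x_f\ge2$. So it contributes at least $2(\Lambda-10)-\frac32\Lambda=\Lambda/2-20$.

Consider a strand that is contained in $P$, and let $D'$ be the set of its edges that are in $D$. The sum of $(x_f-1)w(f)$ over the strand is at least $2w(D')$. By Claim~\ref{claim:shortcut}, each of its edges of length $4$ that is not in $T$ is adjacent to an edge of $D'$. Since prices are positive, $2w(D')$ is at least half of the total length of these edges. The two end edges of the strand may also be missing from $T$. So the strand contributes at least $-10$.

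Altogether, $\Delta(T)\ge\Lambda/2-20-10S-\frac32J>0$.
\end{proof}

From now on, we assume that $P$ contains all strands. All degrees in $P$ are even, so every inner vertex of a branch is incident to exactly one branch edge of $P$. Hence $P$ is a configuration. The parity condition at $h_u$ says that an odd number of labels at $u$ are on. Every vertex other than a hub has degree $2$ in $P$.

Let $W_u$ be the set of wrong $\lambda\in\Sigma_u$ such that $(u,\lambda)$ is on in $P$. This is a deviation in the sense of Definition~\ref{def:rigid}. Let $\delta_u=1$ if the correct label at $u$ is off, and $\delta_u=0$ otherwise. If $W_u=\varnothing$, then the correct label is the only label at $u$ that is on, and so both hubs of $u$ have degree $2$ in $P$. In particular,
\begin{equation}\label{eq:delta}
\delta_u\le|W_u|\qquad\text{for every }u.
\end{equation}

We say that a ladder $L(e,v)$, with $e=(a,b)$, is \emph{broken} if $v\neq\sigma(b)$ and one of the following holds:
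\begin{enumerate}
\item[(i)] $v\in W_b$, and no $\lambda\in W_a$ has $\pi_e(\lambda)=v$;
\item[(ii)] $v\notin W_b$, and exactly one $\lambda\in W_a$ has $\pi_e(\lambda)=v$.
\end{enumerate}

\begin{claim}\label{claim:broken}
If a ladder is broken, then the edges of $D$ with both endpoints in its rings have total price at least $36(t-3)$.
\end{claim}
\begin{proof}
Since $v\ne\sigma(b)$, all members of the ladder are wrong. We first find $t-3$ disjoint cycles of $P$ whose vertices lie in rings $2,\dots,t-1$.

In case (i), no slot is open, so every ring is a cycle of $P$.

In case (ii), exactly two members have open slots: $(a,\lambda)$ and $(b,v)$. We index their slots by $\lambda$ and $v$. In $P$, ring $i$ splits into a path $X_i$ from $\vout_\lambda^i$ to $\vin_v^i$ and a path $Y_i$ from $\vout_v^i$ to $\vin_\lambda^i$. The two branches visit the rings in opposite orders, so $P$ contains the edges $(\vout_\lambda^i,\vin_\lambda^{i+1})$ and $(\vout_v^{i+1},\vin_v^i)$. These two edges join $X_i$ and $Y_{i+1}$ into a cycle. We take these cycles for $i=2,\dots,t-2$.

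Each of the $t-3$ cycles is a connected component of $P$, since its vertices have degree $2$ in $P$. Contract each cycle to a vertex, and identify all the remaining vertices of $G$. The walk gives a connected multigraph on $t-2$ vertices. So it uses at least $t-3$ distinct edges that join a vertex of one of the cycles to a vertex outside that cycle. These edges are not in $P$. Hence they are branch edges, and they belong to $D$.

A branch edge with an endpoint in one of the rings $2,\dots,t-1$ has both endpoints in the ladder, and lies on the branch of a member. By Claim~\ref{claim:price}, its price is at least $36$. All other prices are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By Claim~\ref{claim:strands}, we may assume that $P$ is a configuration. Let $U=\{u:W_u\neq\varnothing\}$. Consider an edge of $O\setminus T$. By Claim~\ref{claim:shortcut}, either it is not in $P$, or it is adjacent to an edge of $D$, or it is incident to a hub of some $u\in U$. The edges of $O$ at the two hubs of $u$ have total length $90$. Using $w(T)\ge w(P)+2w(D)$, we get
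\begin{equation}\label{eq:main}
\Delta(T)\ \ge\ \Big(w(P\setminus O)-\tfrac32\,w(O\setminus P)-45\,|U|\Big)+\sum_{f\in D}\price(f).
\end{equation}

Suppose first that $U=\varnothing$. Then $P=O$. If also $D=\varnothing$, then the walk has exactly one edge per city, so every edge of $T$ is an edge of $G$, and $T=O$. Hence $D\ne\varnothing$, and $\Delta(T)>0$ by (\ref{eq:main}) and Claim~\ref{claim:price}.

Now suppose that $U\neq\varnothing$. We split the expression in parentheses in~(\ref{eq:main}) among the vertices $u\in U$. Consider a branch at $u$ with $r$ short edges, where $t\deg(u)\le r\le t\deg(u)+1$. If its label is wrong and is on, it contributes
\[
35(r+1)-\tfrac32\cdot23\,r=r/2+35\ \ge\ 500\deg(u)+35 .
\]
If its label is correct and is off, it contributes
\[
23\,r-\tfrac32\cdot35\,(r+1)=-29.5\,r-52.5\ \ge\ -29500\deg(u)-82 .
\]
On all other branches, $P$ and $O$ agree. Including the term $-45$, a vertex $u\in U$ contributes at least
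\[
\deg(u)\big(500\,|W_u|-29500\,\delta_u\big)-92\ \ge\ \deg(u)\big(408\,|W_u|-29500\,\delta_u\big).
\]

Let $n_e$ be the number of broken ladders of the form $L(e,v)$. Different ladders are disjoint, and $36(t-3)\ge29500$. By Claim~\ref{claim:broken},
\[
\Delta(T)\ \ge\ \sum_{e=(a,b)\in E}y_e,\qquad\text{where }\ y_e=408\,s_e+29500\,(n_e-\delta_a-\delta_b).
\]
We bound $y_e$ in three cases.
\begin{itemize}
\item The edge $e$ is clean. Each $v\in W_b$ gives a broken ladder of type (i), and each $\lambda\in W_a$ gives a broken ladder $L(e,\pi_e(\lambda))$ of type (ii). These ladders are distinct. So $n_e\ge s_e\ge\delta_a+\delta_b$ by~(\ref{eq:delta}), and $y_e\ge408\,s_e$.
\item The edge $e$ has $s_e>300$. Then $y_e\ge408\,s_e-59000\ge200\,s_e$.
\item The edge $e$ is not clean and has $s_e\le300$. Then $y_e\ge408\,s_e-59000$.
\end{itemize}
To count the edges of the third kind, replace every set $W_u$ with more than $300$ elements by the empty set. This does not change the sets at the endpoints of these edges, and does not increase any $s_e$. By rigidity, there are at most $\frac1{300}\sum_es_e$ such edges. Therefore,
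\[
\Delta(T)\ \ge\ \Big(200-\frac{59000}{300}\Big)\sum_{e\in E}s_e\ =\ \frac{10}{3}\sum_{e\in E}s_e\ >\ 0 .\qedhere
\]
\end{proof}

We can now put the two reductions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a formula $\psi$, we compute $\varphi$ as in Fact~\ref{fact:vv}. We apply Theorem~\ref{thm:rigid} with $K=300$, then the reduction from Section~\ref{sec:reduction}, and then the TSP algorithm. We stop any step that fails or exceeds its time bound. From the resulting tour we read off a labeling, and from the labeling an assignment. We accept only if this assignment satisfies $\varphi$.

We never accept an unsatisfiable $\psi$. If $\varphi$ has exactly one satisfying assignment, then the TSP instance is $3/2$-stable by Lemma~\ref{lem:stable}. In this case, the algorithm returns $O$, we recover $\sigma$, and we accept. So polynomially many repetitions accept a satisfiable $\psi$ with probability at least $1/2$. The TSP instance has size $2^{\polylog|\psi|}$, and hence the total running time is $2^{\polylog|\psi|}$.
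\end{proof}

\section{Hardness Result for Asymmetric TSP}\label{sec:atsp}

In a directed graph, we can prevent subtours from being joined locally, and so no PCP is needed. As in the hardness result for Max $k$-Cut of Makarychev, Makarychev, and Vijayaraghavan~\cite{MMV}, we get stability directly from the uniqueness of a solution.

\begin{theorem}\label{thm:atsp}
For every $\gamma\in(1,2)$, no polynomial-time algorithm finds the optimal tour in all $\gamma$-stable instances of asymmetric TSP, unless $\mathrm{NP}=\mathrm{RP}$. On the other hand, no instance with $n\ge3$ cities is $\big(2+\frac1{n-1}\big)$-stable. Hence, for every $\gamma>2$, the $\gamma$-stable instances can be solved by exhaustive search in polynomial time.
\end{theorem}
\begin{proof}
By Facts~\ref{fact:vv} and~\ref{fact:asp}, it suffices to reduce from finding the Hamiltonian cycle in a digraph $H$ that has exactly one such cycle. Let $H$ have $n$ vertices, and let $L=\lceil n/(2-\gamma)\rceil$. Replace each vertex $v$ by an arc $(v^-,v^+)$ of length $L$, and each arc $(u,v)$ by an arc $(u^+,v^-)$ of length $1$. Let $w$ be the shortest-path distance in the new digraph. The Hamiltonian cycle of $H$ gives a tour $O$ of length $n(L+1)$.

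Expand a tour $T\neq O$ into a closed walk. Suppose that it uses the arc $(v^-,v^+)$ exactly $m_v\ge1$ times, and let $k=\sum_v(m_v-1)$. Then $w(T)=(n+k)(L+1)$. If $k=0$, then $T$ comes from a Hamiltonian cycle of $H$, and so $T=O$. Hence $k\ge1$.

If $m_v=1$, then the walk visits each of $v^-$ and $v^+$ once, and these visits are consecutive. So $(v^-,v^+)\in T$. It follows that $w(O\setminus T)\le kL+n$, and
\[
\Delta(T)\ge k(L+1)-(\gamma-1)(kL+n)\ge(2-\gamma)L+1-(\gamma-1)n>0 .
\]
Thus the instance is $\gamma$-stable, and its optimal tour gives the Hamiltonian cycle of $H$.

For the second statement, let $O=(1,2,\dots,n)$ be an optimal tour. If $n$ is odd, let $T=(1,3,\dots,n,2,4,\dots,n-1)$. This tour is disjoint from $O$, and $w(T)\le2w(O)$ by the triangle inequality. So the instance is not $2$-stable.

If $n$ is even, number the cities so that $(n-1,n)$ is a shortest arc of $O$, and let $\ell\le w(O)/n$ be its length. Let $T=(1,3,\dots,n-1,n,2,4,\dots,n-2)$. This tour is also a shortcut of two rounds of $O$, and it shares only the arc $(n-1,n)$ with $O$. Therefore,
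\[
w(T\setminus O)\le2w(O)-\ell\le\Big(2+\frac1{n-1}\Big)\big(w(O)-\ell\big)=\Big(2+\frac1{n-1}\Big)\,w(O\setminus T).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

We showed that the stability threshold of metric TSP lies between $3/2$ and $9/5$, and that the threshold of asymmetric TSP is $2$. We end by explaining what limits the first result.

Let $\theta=\gamma-1$. Denote the lengths of a long edge, a short edge, and an end edge of a strand by $w_{\mathrm{long}}$, $w_{\mathrm{short}}$, and $w_{\mathrm{end}}$. Our analysis needs, among others, the inequalities
\[
w_{\mathrm{long}}>\gamma\,w_{\mathrm{short}},\qquad
w_{\mathrm{short}}>\theta\,(w_{\mathrm{long}}+w_{\mathrm{end}}),\qquad
2w_{\mathrm{end}}>\theta\,w_{\mathrm{long}} .
\]
The first says that turning on extra labels does not pay. The other two are needed for the prices to be positive. Together they imply $\theta(1+\theta)(1+\theta/2)<1$, which fails at $\gamma=1.53$. So a different choice of lengths alone cannot improve the constant by much. Closing the gap requires a finer analysis, a different gadget, or an algorithm that works below $9/5$.

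Our reduction takes quasi-polynomial time only because of Theorem~\ref{thm:rigid}. A polynomial-time construction of rigid Label Cover instances would give Theorem~\ref{thm:main} for polynomial-time algorithms under the assumption $\mathrm{NP}\neq\mathrm{RP}$. We leave this as an open problem.

\end{document}
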